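# Beth's Theorem up to Isomorphism: Synthesis from Definable Isomorphisms, and Its Failure without Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** A specification whose output contains new objects can determine that output only up to isomorphism. Benedikt, Pradic and Wernhard showed how to extract a query from a proof of determinacy when the objects are nested sets. We treat arbitrary first-order specifications.

We prove that the outputs of a specification are definably isomorphic to one another exactly when they are produced, up to definable isomorphism, by an interpretation with parameters. The isomorphisms need not be unique. We extract the interpretation from a proof, using cut elimination for a new rule that copies part of a sequent. The same method gives effective, proof-theoretic versions of the definability theorems of Gaifman and of Chang and Makkai, and of Makkai's descent theorem.

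Without definable isomorphisms the situation is different. Uniqueness up to isomorphism is $\Pi^1_1$-hard, so it has no arithmetical characterization. Specifications with this property on all inputs, finite and infinite, can encode any unambiguous nondeterministic polynomial-time computation.

## 1 Introduction

A first-order sentence $\Sigma$ can describe derived data without saying how to compute it. When the derived data is a relation on the input, and the input determines it, Beth's theorem [Bet53] supplies a query. Many transformations also create objects, such as groups of records, tree nodes or identifiers. For these the natural requirement is that any two outputs over the same input be isomorphic over that input. We then call $\Sigma$ *categorical*. The matching explicit definitions are first-order interpretations.

Gaifman [Gai74] obtained an interpretation when the isomorphism is always unique. Benedikt, Pradic and Wernhard [BPW24] used this theorem to show that implicit definitions of nested relations can be expressed in the nested relational calculus. They also extracted the expression from a proof, by an argument tailored to extensional equality. Their paper ends by pointing to the lack of proof-theoretic arguments for several general definability theorems, Gaifman's among them.

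This leaves two questions. Can explicit definitions of arbitrary structures be extracted from proofs? And what becomes of Beth's theorem when the isomorphism is not unique?

**Example 1.1.** The input is a field of characteristic other than 2 whose nonzero squares have index 2 in the multiplicative group. The output is an extension of degree 2. Any two outputs are isomorphic in two ways, so Gaifman's theorem does not apply. An isomorphism becomes definable once we choose a nonsquare $e$ and a square root of $e$ in each output. There is also an explicit definition with parameter $e$, which reads a pair $(a,b)$ as $a+b\sqrt e$.

Our first contribution shows that this example is typical:

> *From a proof that some formula defines an isomorphism between any two outputs, one can compute an interpretation with parameters that produces the output.*

The converse also holds (Theorem 4.1). If the isomorphisms are compatible with composition, parameters are unnecessary, and $\Sigma$ may use auxiliary data that the input does not determine (Theorem 4.2). Nested relations fall under this second theorem. The running time is a tower of exponentials whose height is linear in the depth to which the proof mixes the two outputs. For Theorem 4.2 we show that linear height is necessary.

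Our second contribution concerns isomorphisms that need not be definable. In Beth's theorem, and in [BPW24], validity on infinite inputs is what separates tractable implicit definitions from intractable ones. For definitions up to isomorphism that separation disappears:

> *Every implicit definition over finite ordered structures can be simulated by a specification that is categorical over all structures.*

For example, one categorical sentence factors integers (Corollary 5.2). We also show that categoricity is $\Pi^1_1$-hard (Theorem 5.3). This rules out, unconditionally, any characterization by an arithmetical condition on formulas and proofs.

**Organization.** Section 2 discusses earlier work and Section 3 fixes notation. Section 4 contains the synthesis results and Section 5 the impossibility results. Section 6 lists what remains open.

## 2 Related work

The closest work is [BPW24], surveyed in [Ben26]. Its last appendix proves a first-order Parameter Collection Theorem for goals $\exists y\forall z\,(\lambda\leftrightarrow\rho)$, where $\lambda$ and $\rho$ each belong to one side of an entailment. Our main tool allows the goal to mix the two sides arbitrarily.

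Categoricity in our sense is called *relative categoricity* in model theory; see [Hod93, §12.5] and [Pil26]. Much of that literature concerns the existence of outputs over infinite inputs [SU25]. Outputs definable from the input and finitely many parameters are *internal covers* [Hru12, MP26]. Theorem 4.1 characterizes the categorical internal covers by definability of their isomorphisms. To our knowledge this characterization and the results of Section 5 are new.

The existence of the interpretation in Theorem 4.2 is Makkai's descent theorem [Mak93], reproved semantically by Ballard and Boshuck [BB98]. Corollary 4.7 has the conclusion of the Chang–Makkai theorem [Cha64, Mak64]. In both cases our contribution is the extraction from proofs and its complexity.

Our copy rule is a syntactic counterpart of symmetry arguments for generic copies of a structure, as in [HMM18]. It also resembles the copying step of Zhang and Yeung in information theory [ZY98]. The lower bound uses Solovay's shortening of cuts [Pud98]. Hiding information in twisted covers is familiar from [HS90, CFI92, Hru12]. Hardness of equations over nonabelian groups is due to Goldmann and Russell [GR02], and the link between finite implicit definitions and unambiguous computation to Kolaitis [Kol90]. Theorem 5.3 uses the classical Mittag-Leffler phenomenon for inverse systems.

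## 3 Preliminaries

### 3.1 Specifications and copies

We use classical first-order logic over finite, many-sorted, relational signatures, with nonempty sorts. Functions in examples stand for their graphs.

A *specification* is a sentence $\Sigma$ in a signature $L$ that extends an input signature $L_{\rm in}$. Sorts and symbols outside $L_{\rm in}$ are *private*. Taking a disjoint union, we assume that there is one private sort $X$. We include the equality axioms in $\Sigma$, so proofs can treat equality as an ordinary relation.

An *output* over an $L_{\rm in}$-structure $N$ is a model of $\Sigma$ with reduct $N$. Isomorphisms between outputs are required to be the identity on $N$. The specification is *categorical* if any two outputs over the same input, finite or infinite, are isomorphic.

For each *index* $i\ge 0$, let $L^i$ be a copy of $L$ with its own private sort, private symbols and variables of that sort. All copies share $L_{\rm in}$. A model of $\Sigma^1\wedge\Sigma^2$ is thus a pair of outputs over one input. We write $\varphi^i$ for the copy of an $L$-formula $\varphi$. For $\theta$ over $L^1\cup L^2$, the formula $\theta^{ij}$ has $i,j$ in place of $1,2$, and we allow $i=j$.

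A formula is *local* if at most one index occurs in it. Local formulas have *rank* 0. The rank of any other formula is one more than the largest rank of its immediate subformulas.

### 3.2 Interpretations

An *interpretation* $\mathcal I(\bar e)$ with parameters $\bar e$ has a finite set of tags and the following $L_{\rm in}$-formulas:

- a domain formula $D_s(\bar e,\bar a)$ for each tag $s$;
- formulas $R_{s_1\dots s_k}(\bar e,\bar a_1,\dots,\bar a_k,\bar c)$ for each relation $R(x_1,\dots,x_k,\bar c)$ to be produced, including equality. Here the $x_j$ have sort $X$ and $\bar c$ has input sorts.

The structure $\mathcal I(N,\bar e)$ expands $N$. Its new elements are the pairs $(s,\bar a)$ satisfying $D_s$, modulo the interpreted equality. A map from it to an output $M$ is *definable* if, for each $s$, the relation "$(s,\bar a)$ is sent to $x$" is definable in $M$.

### 3.3 Proofs and interpolation

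Formulas are built from literals by finite conjunctions, finite disjunctions and blocks of like quantifiers. Negation is defined by duality, and bound variables may be renamed freely. Conjunctions and universal formulas are *conjunctive*. Disjunctions and existential formulas are *disjunctive*. The *components* of a conjunction or disjunction are its immediate subformulas. The components of a quantified formula are the instances of its body by variables.

We use tableaux with cut. A *refutation* is a tree of finite sets of formulas, built by the following rules, each with conclusion $\Gamma$.

- **Axiom.** There is no premise, and $\Gamma$ contains complementary literals.
- **And/All.** The premise is $\Gamma,B$, where $B$ is a component of a conjunctive $C\in\Gamma$.
- **Or.** The premises are $\Gamma,B$ for all components $B$ of a disjunction $C\in\Gamma$.
- **Exists.** The premise is $\Gamma,B$, where $B$ instantiates an existential $C\in\Gamma$ by distinct variables not free in $\Gamma$.
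- **Cut.** The premises are $\Gamma,A$ and $\Gamma,\neg A$.

A *$d$-refutation* has only cuts of rank at most $d$. A *proof* of $\Gamma\vdash\varphi$ is a refutation of $\Gamma,\neg\varphi$ **together with $\Sigma^i$ for each index $i$ displayed**. For statements about a single copy we drop the index.

Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. A collection of formulas and proofs has *size $n$ and rank $d\ge1$* if its total length is at most $n$, and the formulas and all cuts have rank at most $d$.

We use Maehara's interpolation algorithm [TS00], in its many-sorted form [Fef68]. From a cut-free refutation of $\Gamma\cup\Delta$ it computes, in polynomial time, a formula $\chi$ and cut-free refutations of $\Gamma,\neg\chi$ and of $\Delta,\chi$. All sorts, relation symbols and free variables of $\chi$ are common to $\Gamma$ and $\Delta$.

**Lemma 3.1.** *From a $d$-refutation of $\Gamma\cup\Delta$ of size $n$, one can compute $\chi$ and 0-refutations of $\Gamma,\neg\chi$ and $\Delta,\chi$. The indices and free variables of $\chi$ are common to $\Gamma$ and $\Delta$, and its private relation symbols occur in $\Delta$. The time is polynomial if $d=0$, and $\exp_{O(d)}(n)$ otherwise.*

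*Proof.* Gentzen's reduction makes all cuts local; this is the copy-free case of Lemma 4.5 below. For each remaining cut formula $A$, add the universal closure of $A\vee\neg A$ as a hypothesis. Add it to $\Gamma$ if it has an index occurring in $\Gamma$, and to $\Delta$ otherwise. Each cut now becomes an And/All step followed by an Or step, so Maehara's algorithm applies.

No new index was added to $\Gamma$, and nothing added to $\Delta$ has an index of $\Gamma$. This gives the restrictions on $\chi$. Finally, discharge the added hypotheses by local cuts. ∎

## 4 Synthesizing via proof theory: from definable isomorphisms to interpretations

### 4.1 Statement of the results

Let $\theta(p,x,y)$ be a formula over $L^1\cup L^2$, where $x$ has sort $X^1$, $y$ has sort $X^2$, and $p$ is a tuple of any sorts. Let $\mathrm{Iso}^{12}(p)$ say that $\theta(p,\cdot,\cdot)$ is the graph of an isomorphism from copy 1 to copy 2. A *witness* consists of $\theta$ and a proof of $\vdash\exists p\,\mathrm{Iso}^{12}(p)$.

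**Theorem 4.1 (Implicit to explicit, up to definable isomorphism).** *The following are equivalent for a specification $\Sigma$.*

1. *Any two outputs over the same input are related by an isomorphism that is definable, with parameters, in the pair.*
2. *$\Sigma$ has a witness.*
3. *There are an interpretation $\mathcal I(\bar e)$ and an $L_{\rm in}$-formula $G(\bar e)$ with the following property. If $M$ is an output over $N$, then $G(N)\neq\emptyset$, and for every $\bar e\in G(N)$ some isomorphism $\mathcal I(N,\bar e)\to M$ is definable in $M$ with parameters.*

*From a witness of size $n$ and rank $d$ one can compute $\mathcal I$ and $G$ in time $\exp_{O(d)}(n)$. They can be chosen so that $N$ has an output if and only if $N\models\exists\bar e\,G$.*

In particular, for a fixed such $\Sigma$ the output over a finite input is computable in polynomial time.

For the second result only part of the output needs to be determined. Call a formula $\theta(x,y)$ without parameters *coherent* if

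$$\theta^{12}(x,y)\vdash\theta^{21}(y,x),\qquad \theta^{12}(x,y),\theta^{23}(y,z)\vdash\theta^{13}(x,z),\qquad \theta^{11}(x,x)\vdash\exists y\,\theta^{12}(x,y).$$

Then $\theta^{11}$ is a partial equivalence relation on $X$ in each output, and $\theta^{12}$ induces a bijection between the quotients. An $L$-formula $R(x_1,\dots,x_k,\bar c)$ is *invariant* if

$$\theta^{12}(x_1,y_1),\dots,\theta^{12}(x_k,y_k),\ R^1(\bar x,\bar c)\ \vdash\ R^2(\bar y,\bar c).$$

Given finitely many invariant formulas, write $M/\theta$ for the input expanded by the quotient and these relations. The rest of $M$ is auxiliary.

**Theorem 4.2 (Effective descent).** *Suppose we are given $\theta$, finitely many formulas $R$, and proofs of coherence and invariance, of size $n$ and rank $d$. In time $\exp_{O(d)}(n)$ one can compute an interpretation $\mathcal I$ without parameters, together with $L$-formulas that define an isomorphism $\mathcal I(N)\to M/\theta$ in every output $M$ over every $N$.*

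For nested relations, $\theta$ is equality up to extensionality.

Gaifman's theorem for sentences also follows. Suppose any two outputs over an input have exactly one isomorphism. By Beth's theorem a single formula $\theta$ defines it in every pair. Uniqueness makes $\theta$ coherent, with $M/\theta=M$.

The routine deductions in this section have proofs of polynomial size and rank $d+O(1)$. The large formulas we construct are local, so they add nothing to the rank. We also use the following fact, proved by induction on formulas: from the hypothesis that a formula defines an isomorphism, there is a cut-free proof of polynomial size that it preserves any given formula.

### 4.2 The main tool: the Copy Theorem

Think of copy 0 as a reference output. Suppose a formula $\mu^{10}(u,y)$ gives tuples $u$ of copy 1 names $y$ in the reference, and tuples with a common name are related by $\eta$. The next theorem replaces these names by input tuples and removes the reference altogether.

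Below, $u=(q,x)$ consists of two possibly empty tuples of sort $X$. The tuple $y$ has sorts in $L^0$, and $\bar a$ has input sorts.

**Theorem 4.3 (Copy Theorem).** *Suppose we are given formulas $\mu,\eta$ and proofs, of size $n$ and rank $d$, of*

$$\vdash\exists q\,\forall x\,\exists y\ \mu^{10}(q,x,y), \tag{a}$$
$$\mu^{10}(u,y),\ \mu^{20}(u',y)\ \vdash\ \eta^{12}(u,u'). \tag{b}$$

*In time $\exp_{O(d)}(n)$ one can compute finitely many $L$-formulas $\alpha_s(u,\bar a)$ and proofs, with only local cuts, of*

$$\vdash\exists q\,\forall x\,\bigvee_s\exists\bar a\ \alpha_s(q,x,\bar a), \tag{c}$$
$$\alpha^1_s(u,\bar a),\ \alpha^2_s(u',\bar a)\ \vdash\ \eta^{12}(u,u')\qquad\text{for each }s. \tag{d}$$

**The copy rule.** Add a fresh private relation $H(u)$. Informally, $H$ marks tuples that satisfy no formula with property (d). Whatever we know about a marked tuple should therefore be consistent with a second copy of that knowledge in which $\eta$ fails. We make this a rule.

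A *derivation* has nodes $(I\mid\Gamma)$, where $I$ is a finite set of positive indices and all indices of $\Gamma$ lie in $I\cup\{0\}$. It may use the ordinary rules, which leave $I$ unchanged, and the rule

$$\frac{(I\cup\sigma I\ \mid\ \Gamma,\ \sigma\Gamma,\ \neg\eta^{i,\sigma i}(u,\sigma u))}{(I\mid\Gamma)}\quad\textbf{Copy},\qquad\text{provided } i\in I\text{ and }H^i(u)\in\Gamma .$$

Here $\sigma$ is an injection from $I$ to positive indices outside $I$. It acts on sorts, symbols and variables with index in $I$. It fixes copy 0 and everything of input sort.

Write $(I\mid\Gamma)\in\mathsf D(h,d)$ if there is a derivation of height at most $h$ whose cuts have rank at most $d$. We first show that cuts can be reduced in the presence of Copy. We then remove Copy by interpolation.

A *map* $\rho:I\to J$ is an injection on indices, extended by $0\mapsto0$, together with a substitution of variables by variables of the corresponding sorts. A set $\Delta$ *subsumes* $C$ if $C\in\Delta$, or if $C$ is disjunctive and has a component in $\Delta$. The next lemma covers weakening, renaming, substitution and inversion.

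**Lemma 4.4.** *Let $(I\mid\Gamma)\in\mathsf D(h,d)$, let $\rho:I\to J$ be a map, and let $(J\mid\Delta)$ be a node. If $\Delta$ subsumes every member of $\rho\Gamma$, then $(J\mid\Delta)\in\mathsf D(h,d)$.*

*Proof.* We use induction on $h$. Maps preserve rank, and the literals and conjunctive formulas of $\rho\Gamma$ belong to $\Delta$. So an axiom stays an axiom. For And/All and Cut, apply the induction hypothesis to the premises and repeat the rule.

Suppose the last rule acts on a disjunctive $C$. If $\rho C\in\Delta$, do the same, first changing $\rho$ to send any eigenvariables to fresh ones. Otherwise $\Delta$ contains a component of $\rho C$. For Or, select the corresponding premise. For Exists, change $\rho$ on the eigenvariables so that it produces this component. In either case the induction hypothesis gives $(J\mid\Delta)$ directly.

Suppose the last rule is Copy, with data $\sigma,i,u$. Choose an injection $\sigma'$ from $J$ to fresh indices. Extend $\rho$ to $\rho'$ by using $\sigma'\rho\sigma^{-1}$ on the indices in $\sigma I$ and their variables. Then $\rho'\sigma=\sigma'\rho$. Hence

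$$\Delta,\ \sigma'\Delta,\ \neg\eta^{\rho i,\sigma'\rho i}(\rho u,\sigma'\rho u)$$

subsumes the $\rho'$-image of the premise. Apply the induction hypothesis and then Copy, which is allowed because the literal $H^{\rho i}(\rho u)$ is in $\Delta$. ∎

**Lemma 4.5 (Cut reduction).** *For $d\geq1$, $\mathsf D(h,d)\subseteq\mathsf D(2^h-1,d-1)$.*

*Proof.* Copy duplicates cut formulas, so we remove a set of them at once.

*Claim.* Let $\mathcal C$ be a finite set of conjunctive formulas of rank $d$. Suppose $(I\mid\Gamma,\mathcal C)\in\mathsf D(h,d-1)$, and $(I\mid\Gamma,\neg C)\in\mathsf D(e,d-1)$ for every $C\in\mathcal C$. Then $(I\mid\Gamma)\in\mathsf D(e+h,d-1)$.

We prove the claim by induction on $h$, according to the last rule.

- An axiom involves only literals, and these lie in $\Gamma$.
- Suppose the rule is a cut, or acts on a formula of $\Gamma$. Each premise has the form $\Gamma,B,\mathcal C$. Add $B$ to the derivations of $\Gamma,\neg C$ by Lemma 4.4, apply the induction hypothesis, and repeat the rule.
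- Suppose the rule adds a component $B$ of some $C\in\mathcal C$. As before, we obtain $(I\mid\Gamma,B)$ with height at most $e+h-1$. Since $\neg B$ is a component of the disjunctive formula $\neg C$, Lemma 4.4 gives $(I\mid\Gamma,\neg B)$ with height at most $e$. Cut on $B$, whose rank is less than $d$.
- Suppose the rule is Copy. Put $\Gamma'=\Gamma,\sigma\Gamma,\neg\eta^{i,\sigma i}(u,\sigma u)$, so that the premise is $\Gamma',\mathcal C,\sigma\mathcal C$. For $C\in\mathcal C$, Lemma 4.4 derives both $\Gamma',\neg C$ and $\Gamma',\neg\sigma C$ with height at most $e$, using the inclusion map and $\sigma$ respectively. The induction hypothesis for $\mathcal C\cup\sigma\mathcal C$ derives $\Gamma'$. The literal $H^i(u)$ lies in $\Gamma$, so Copy derives $\Gamma$.

The lemma follows by induction on height. At a cut of rank $d$, one of $A$ and $\neg A$ is conjunctive, and the claim gives height at most $2(2^{h-1}-1)$. Every other rule is repeated. ∎

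**A derivation with local cuts.** Consider the node

$$(\{1\}\ \mid\ \Sigma^0,\ \Sigma^1,\ \forall q\,\exists x\,H^1(q,x)). \tag{$*$}$$

Cut on the formula in (a). Its proof closes one branch. On the other branch, introduce a witness $q$, then $x$ with $H^1(q,x)$, and then $y$ with $\mu^{10}(q,x,y)$. Apply Copy with $\sigma1=2$. Since $\sigma$ fixes $y$, the premise contains

$$\Sigma^0,\ \Sigma^1,\ \Sigma^2,\ \mu^{10}(u,y),\ \mu^{20}(\sigma u,y),\ \neg\eta^{12}(u,\sigma u),$$

and (b) refutes this set. Any extra indices in the two given proofs can first be identified with 0.

Thus $(*)\in\mathsf D(O(n),d+3)$. By Lemma 4.5 it has a derivation $\mathcal D$ of height $h\le\exp_{d+3}(O(n))$ with only local cuts. Induction from the root shows that at every node $(I\mid\Gamma)$ of $\mathcal D$:

- $\Sigma^j\in\Gamma$ for all $j\in I$;
- every formula of $\Gamma$ that mentions index 0 is local.

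The second property is the purpose of cut reduction.

Call an $L$-formula $\alpha(u,\bar a)$, which does not contain $H$, *tight* if we have a proof of (d) for it with only local cuts. For a list $\mathcal A$ of tight formulas, put

$$U^j_{\mathcal A}=\{\ \forall u\,\bar a\,(\neg H^j(u)\vee\neg\alpha^j(u,\bar a))\ :\ \alpha\in\mathcal A\ \}.$$

**Lemma 4.6 (Removing Copy).** *For each node $(I\mid\Gamma)$ of $\mathcal D$, one can compute a list $\mathcal A$ of tight formulas and an ordinary 0-refutation of $\Gamma\cup\bigcup_{j\in I}U^j_{\mathcal A}$.*

*Proof.* Proceed from the leaves. At an ordinary rule, concatenate the lists of the premises, weaken, and repeat the rule. The added formulas are sentences, so eigenvariable conditions are unaffected.

At a Copy step, let $\mathcal A$ be the list for the premise. Put $\Gamma^*=\Gamma\cup\bigcup_{j\in I}U^j_{\mathcal A}$, and let $\Gamma_+$ consist of its formulas that do not mention 0. The remaining formulas are local, so $\sigma$ fixes them. The induction hypothesis therefore refutes

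$$\Gamma^*,\quad\sigma\Gamma_+,\quad\neg\eta^{i,\sigma i}(u,\sigma u).$$

Let $\bar a$ list the free input variables of $\Gamma$, and let $v$ list the distinct variables of $u$. We interpolate twice with Lemma 3.1.

First separate $\Gamma^*$ from the rest. The only possible common index is $i$, and the common free variables are among $v,\bar a$. On the second side, index $i$ occurs only in $\eta$, which does not contain $H$. We obtain an $L$-formula $\beta(v,\bar a)$ such that $\Gamma^*$ proves $\beta^i(v,\bar a)$, together with a refutation of

$$\sigma\Gamma_+,\quad\beta^i(v,\bar a),\quad\neg\eta^{i,\sigma i}(u,\sigma u).$$

Next separate $\sigma\Gamma_+$ from the other two formulas. The only possible common index is $\sigma i$. We obtain an $L$-formula $\gamma$ such that $\sigma\Gamma_+$ proves $\gamma^{\sigma i}(\sigma v,\bar a)$, and

$$\beta^i(v,\bar a),\ \gamma^{\sigma i}(\sigma v,\bar a)\ \vdash\ \eta^{i,\sigma i}(u,\sigma u).$$

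Define $\alpha(z,\bar a):=\exists v\,(z=u\wedge\beta\wedge\gamma)$, where $z$ is a fresh tuple. The last entailment and the equality axioms show that $\alpha$ is tight. Renaming by $\sigma^{-1}$ shows that $\Gamma_+$ proves $\gamma^i(v,\bar a)$. Hence $\Gamma^*$ proves $\alpha^i(u,\bar a)$. Since $H^i(u)\in\Gamma$, adding $\alpha$ to $\mathcal A$ gives the required refutation. ∎

*Proof of Theorem 4.3.* Apply Lemma 4.6 to the root $(*)$, and pad the tuples $\bar a$ so that all $\alpha_s$ use the same one. In the resulting refutation, identify all indices and replace $H(u)$ by $\neg\bigvee_s\exists\bar a\,\alpha_s(u,\bar a)$. The sentences of $U^1_{\mathcal A}$ become valid and can be discharged. The sentence $\forall q\exists x\,H$ becomes the negation of (c). This proves (c), and tightness is (d).

For the time bound, a node at depth $t$ has at most $2^{t+2}$ formulas. Each is a renamed instance of a subformula of the initial derivation, or the negation of one. So $\mathcal D$ has size $n^{O(h)}$, and the recursions that construct it take time bounded by a fixed number of exponentials in $h$. Lemma 4.6 has polynomial overhead at each of at most $h$ levels, which costs $n^{2^{O(h)}}$. The total is $\exp_{O(d)}(n)$. ∎

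**Corollary 4.7 (Effective Chang–Makkai).** *Let $\lambda_1(x,\bar z),\dots,\lambda_m(x,\bar z)$ be $L$-formulas, with $x$ a tuple of sort $X$ and $\bar z$ of input sorts. Put*

$$\Lambda^{12}(x,x'):=\bigwedge_k\forall\bar z\,\big(\lambda^1_k(x,\bar z)\leftrightarrow\lambda^2_k(x',\bar z)\big).$$

*Suppose we have proofs, of size $n$ and rank $d$, of $\vdash\forall x\exists y\,\mu^{10}(x,y)$ and of $\mu^{10}(x,y),\mu^{20}(x',y)\vdash\Lambda^{12}(x,x')$. In time $\exp_{O(d)}(n)$ one can compute $L_{\rm in}$-formulas $\chi_{t,k}$ such that*

$$\vdash\forall x\,\bigvee_t\exists\bar e\,\bigwedge_k\forall\bar z\,\big(\lambda_k(x,\bar z)\leftrightarrow\chi_{t,k}(\bar e,\bar z)\big).$$

*Proof.* Apply Theorem 4.3 with $q$ empty and $\eta=\Lambda$, obtaining formulas $\alpha_t(x,\bar e)$. By (d), the union of

$$\{\Sigma^1,\alpha_t^1(x,\bar e),\lambda^1_k(x,\bar z)\}\quad\text{and}\quad\{\Sigma^2,\alpha_t^2(x',\bar e),\neg\lambda^2_k(x',\bar z)\}$$

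is refutable. These sets share no index, so their interpolant $\chi_{t,k}(\bar e,\bar z)$ is over $L_{\rm in}$. Identifying the copies gives $\alpha_t\vdash\lambda_k\leftrightarrow\chi_{t,k}$. Now use (c). ∎

When $x$ is empty and $\lambda_1$ is a relation $P$, the hypotheses say that the possible values of $P$ can be named by tuples of one fixed output. The conclusion is that of the Chang–Makkai theorem.

### 4.3 Proofs of the main results

*Proof of Theorem 4.1.* For (3) ⇒ (1), choose $\bar e\in G(N)$ and pass from one output to the other through $\mathcal I(N,\bar e)$.

For (1) ⇒ (2), compactness gives finitely many formulas such that in every pair one of them defines an isomorphism for some parameters. Concatenate their parameter tuples, and let $\theta$ use the first formula that succeeds. Completeness supplies the proof.

It remains to construct (3) from a witness. Write $p=(q,r)$, where $q$ has sort $X^1$ and $r$ has sorts in $L^2$. Let $f^{ij}_p$ be the map defined by $\theta^{ij}(p,\cdot,\cdot)$.

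*Step 1: coding elements.* Put

$$\mu^{10}(q,x;r,y):=\mathrm{Iso}^{10}(q,r)\wedge\theta^{10}(q,r,x,y).$$

The witness gives hypothesis (a). Let $\eta^{12}(q,x;q',x')$ express:

> for all $p,p'$ with $\mathrm{Iso}^{12}(p)$ and $\mathrm{Iso}^{22}(p')$, if $g=(f^{22}_{p'})^{-1}\circ f^{12}_p$ sends $q$ to $q'$, then it sends $x$ to $x'$.

To prove (b), assume $\mu^{10}(q,x;r,y)$ and $\mu^{20}(q',x';r,y)$, and take such a $g$ with $g(q)=q'$. Together with the identity on copy 0, it is an isomorphism from the pair $(1,0)$ to the pair $(2,0)$. Hence $\theta^{20}(q',r,g(x),y)$ holds. Since $f^{20}_{(q',r)}$ is injective, $g(x)=x'$.

Theorem 4.3 now gives formulas $\alpha_s(q,x,\bar a)$. In (d), identify the two copies and take $p=p'$ satisfying $\mathrm{Iso}^{11}$, so that $g$ is the identity. We obtain

$$\alpha_s(q,x,\bar a),\ \alpha_s(q,x',\bar a)\ \vdash\ x=x'.$$

So each $q$ determines a partial function $F_q$ from tagged input tuples to $X$. By (c), every output has a $q$ for which $F_q$ is onto.

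*Step 2: coding relations.* For each private relation $R$, including equality on $X$, and each tuple of tags, put

$$\lambda_{R,\bar s}(q;\bar a_1,\dots,\bar a_k,\bar c):=\exists\bar x\,\Big(R(\bar x,\bar c)\wedge\bigwedge_j\alpha_{s_j}(q,x_j,\bar a_j)\Big).$$

Form $\Lambda$ from these formulas as in Corollary 4.7. Isomorphisms preserve them and fix the input, so the witness yields $\vdash\forall q\exists q'\,\Lambda^{10}(q,q')$. Apply the corollary with $\mu=\Lambda$.

For each $t$, the resulting formulas $\chi_{t,R,\bar s}$ form an interpretation $\mathcal I_t(\bar e)$, with $D_s(\bar e,\bar a):=\chi_{t,=,ss}(\bar e,\bar a,\bar a)$. Given an output $M$, choose $q$ with $F_q$ onto, and then $t,\bar e$ as in the corollary. The formulas of $\mathcal I_t(\bar e)$ define exactly the pullbacks of the relations of $M$ along $F_q$. Thus $F_q$ induces an isomorphism $\mathcal I_t(N,\bar e)\to M$.

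*Step 3: choosing parameters.* Let the $L_{\rm in}$-formula $G_t(\bar e)$ say that $\mathcal I_t(\bar e)$ defines a structure satisfying $\Sigma$. Put $G=\bigvee_tG_t$, and let $\mathcal I(\bar e)$ use the least $t$ for which $G_t(\bar e)$ holds. By Step 2, $G(N)$ is nonempty exactly when $N$ has an output.

For any $\bar e\in G(N)$, the structure $\mathcal I(N,\bar e)$ is an output, so $\theta$ defines an isomorphism between it and any output $M$. Since $\mathcal I(N,\bar e)$ is interpreted in $M$, this isomorphism is definable in $M$ with parameters.

We used Theorem 4.3 twice, each time at rank $d+O(1)$. The time bound follows. ∎

*Proof of Theorem 4.2.* Write $\delta(x)$ for the $L$-formula $\theta^{11}(x,x)$. Apply Theorem 4.3 with $q$ empty and

$$\mu^{10}(x,y):=\delta^1(x)\to\theta^{10}(x,y),\qquad\eta^{12}(x,x'):=\delta^1(x)\wedge\delta^2(x')\to\theta^{12}(x,x').$$

Coherence gives (a) and (b). After conjoining $\delta$ to each $\alpha_s$, we have

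$$\delta(x)\vdash\bigvee_s\exists\bar a\,\alpha_s(x,\bar a),\qquad\alpha_s^1(x,\bar a),\alpha_s^2(y,\bar a)\vdash\theta^{12}(x,y). \tag{1}$$

The set of tuples $\bar a$ in use may still vary with the output. Two interpolations remove this dependence. Fix $s$ and omit it from the notation.

By (1), symmetry and transitivity, the union of

$$\{\Sigma^1,\Sigma^3,\alpha^1(x,\bar a),\theta^{13}(x,z)\}\quad\text{and}\quad\{\Sigma^2,\alpha^2(y,\bar a),\neg\theta^{23}(y,z)\}$$

is refutable. Lemma 3.1 gives an $L$-formula $\iota(\bar a,z)$ with

$$\alpha^1(x,\bar a)\ \vdash\ \theta^{13}(x,z)\leftrightarrow\iota^3(\bar a,z). \tag{2}$$

From (2) and coherence we get

$$\alpha^1(x,\bar a)\ \vdash\ \exists z\,\iota^3(\bar a,z)\ \wedge\ \forall z\,w\,\big(\iota^3(\bar a,z)\wedge\iota^4(\bar a,w)\to\theta^{34}(z,w)\big). \tag{3}$$

Separate copy 1 from copies 3 and 4 in (3). The interpolant is an $L_{\rm in}$-formula $D(\bar a)$ that follows from $\alpha$ and implies the right side of (3).

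Put $\pi_s(\bar a,x):=D_s(\bar a)\wedge\iota_s(\bar a,x)$, and say that $(s,\bar a)$ *codes* $x$ when this holds. Every tuple satisfying $D_s$ codes an element. Two elements with the same code are related by $\theta$, whether they lie in the same output or in different ones. Every $x$ satisfying $\delta$ has a code, by (1) and by (2) with the copies identified and $z=x$. So $\pi$ defines a surjection from tagged tuples onto the quotient.

For an invariant $R$ and tags $\bar s$, it follows that the union of

$$\{\Sigma^1,\ \textstyle\bigwedge_j\pi^1_{s_j}(\bar a_j,x_j),\ R^1(\bar x,\bar c)\}\quad\text{and}\quad\{\Sigma^2,\ \textstyle\bigwedge_j\pi^2_{s_j}(\bar a_j,y_j),\ \neg R^2(\bar y,\bar c)\}$$

is refutable. The interpolant is over $L_{\rm in}$ and defines the pullback of $R$ along $\pi$. The formula $\theta^{11}(x_1,x_2)$ is also invariant, and its pullback serves as the interpreted equality. These formulas and the $D_s$ form $\mathcal I$. There are three rounds of interpolation, each at rank $d+O(1)$, so the time bound holds. ∎

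### 4.4 Sharpness

**Proposition 4.8.** *For each $k$ there is an instance of Theorem 4.2, of size $2^{O(k)}$ and rank $O(k)$, for which every interpretation needs tuples of length at least $\exp_k(0)$. So the time bound cannot be lowered to $\exp_{o(d)}(n)$.*

*Proof.* The input has a pure set $U$ and a number sort. The axioms for numbers say that $+$ is associative, $a+0=a$, $2^0=1$ and $2^{1+a}=2^a+2^a$. The private relations are membership, between $U$ and $X$, and a relation $S(x,a)$. We require:

- some $x$ satisfies $S(x,0)$, and every such $x$ has no members;
- if $S(x,a)$ and $c\in U$, then some $x'$ with $S(x',1+a)$ has exactly $c$ and the members of $x$ as its members;
- every $x'$ with $S(x',1+a)$ arises in this way.

Let $t$ be the term $\exp_k(0)$. Let $\theta^{12}(x,y)$ say that $S^1(x,t)$ and $S^2(y,t)$ hold and that $x,y$ have the same members. Symmetry, transitivity and invariance of membership are immediate.

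For totality, let $J_0(a)$ say that each $x$ with $S^1(x,a)$ has the same members as some $y$ with $S^2(y,a)$. This formula is provably *inductive*: it holds at 0 and passes from $a$ to $1+a$. If $J_m$ is inductive, then so is

$$J_{m+1}(a):=\forall b\,\big(J_m(b)\to J_m(2^a+b)\big),$$

and $J_{m+1}(a)$ implies $J_m(2^a)$. Starting from $J_k(0)$, we derive $J_0(t)$ within the stated size and rank.

Now take the standard numbers, an infinite $U$, and its finite subsets as $X$. Let $S(x,a)$ mean that $x$ is the set of entries of a tuple of length $a$. A $t$-element set with code $(s,\bar a)$ is definable in the input from $\bar a$. It is therefore preserved by every permutation of $U$ fixing $\bar a$, so all its members occur in $\bar a$. ∎

Theorem 4.1 dispenses with coherence, and Theorem 4.2 allows auxiliary data. The two features cannot be combined.

**Example 4.9.** The input consists of pure sets $A,B,C$. The auxiliary data are injections $f:B\to A$ and $g:B\to C$, and a bijection $X\cong A\sqcup(C\setminus gB)$. Only the bare set $X$ is observed. Any two outputs have a definable bijection

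$$X^1\cong(A\setminus f^2B)\sqcup B\sqcup(C\setminus g^1B)\cong(A\setminus f^2B)\sqcup C\cong X^2.$$

On finite inputs, $|X|=|A|+|C|-|B|$ decreases when $B$ grows. No interpretation, even with parameters, behaves this way. An inclusion between sufficiently large pure sets preserves its finitely many formulas, and so induces an injection of the interpreted sets.

## 5 The impossibility results: arbitrary isomorphisms

### 5.1 Statement of the results

Call a one-sorted input *ordered* if it carries a linear order with distinct endpoints, in which every element but the last has a successor and every element but the first has a predecessor. Ordered inputs may be infinite.

**Theorem 5.1 (Finite definitions as unrestricted definitions).** *Let $\varphi$ be a sentence over a signature of ordered inputs extended by relations $W$. One can construct a specification $\Sigma_\varphi$, with outputs only over ordered inputs, such that:*

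1. *every infinite ordered input has exactly one output up to isomorphism;*
2. *over a finite ordered input $N$, the isomorphism classes of outputs correspond bijectively to the $W$ with $(N,W)\models\varphi$, and both directions of the correspondence are computable in polynomial time.*

Thus $\Sigma_\varphi$ is categorical exactly when $\varphi$ implicitly defines $W$ on finite ordered inputs.

**Corollary 5.2.** *Suppose that for every categorical specification an output over a finite input can be computed in polynomial time whenever one exists. Then $\mathrm P=\mathrm{UP}$. Moreover, some specification has exactly one output up to isomorphism over every ordered input, and the prime factors of a number can be read in polynomial time from the output over its binary expansion.*

*Proof.* Given a nondeterministic polynomial-time machine, the computation-table encoding gives a sentence $\varphi$ whose solutions $W$ on a word correspond bijectively to the accepting computations [Kol90]. If the machine is unambiguous, $\Sigma_\varphi$ is categorical. To decide its language, run the assumed algorithm for the allotted time and test whether the result satisfies $\Sigma_\varphi$.

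For factoring, use the machine that guesses the sorted list of prime factors and verifies it in polynomial time [AKS04]. It accepts 0 and 1 without guessing. ∎

**Theorem 5.3.** *The set of categorical specifications is $\Pi^1_1$-hard under computable many-one reductions.*

By contrast, the specifications covered by Theorem 4.1 form a computably enumerable set.

### 5.2 Proof of Theorem 5.1

We store each bit of $W$ as the twist of a covering along a loop that runs through the whole order. Over an infinite input the loops fall apart, and every twist can be undone by an isomorphism.

**From $\varphi$ to equations.** Introduce a Boolean unknown for each possible fact of $W$, and for each subformula of $\varphi$ under each assignment. Unroll each quantifier along the order as a chain of binary gates. Require that all gates are evaluated correctly, that input atoms have their true values, and that $\varphi$ is true. On a finite input the solutions correspond bijectively to the relations $W$ satisfying $\varphi$.

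We translate these constraints into equations $ab=cd$ over the symmetric group $S_3$. Each of the four *letters* is an unknown or one of the six constants. Fix a transposition $\tau$ and a 3-cycle $\gamma$, and represent false and true by $1$ and $\tau$.

- The equation $v\tau=\tau v$ forces $v\in\{1,\tau\}$.
- The equation $w\cdot1=uv$ expresses exclusive or. With constants it also expresses negation, equality and fixed values.
- With a new unknown $v'$, the equations $v'\gamma=\gamma v$ and $uv'=v'u$ say that $u$ and $v$ are not both true. This holds because distinct transpositions in $S_3$ do not commute.

Over $\mathbb F_2$, the condition $w=u\wedge v$ is equivalent to

$$w(u+1)=0,\qquad w(v+1)=0,\qquad(u+w)(v+w)=0.$$

So all gates can be expressed. Every added unknown is determined by the original ones, so the solutions still correspond bijectively to the $W$.

Letters and equations are tagged tuples, given by first-order formulas over the input. The same formulas define a system of equations on every infinite ordered input.

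**From equations to a graph.** Let $K$ be the input order. For each letter $a$, take a directed path $K_a$ with vertex set $K$ and the successor edges. For each equation $ab=cd$, take a directed grid $K\times K$. Identify its bottom, right, left and top sides with $K_a,K_b,K_c,K_d$ respectively. Identify all endpoints of all paths with one vertex $o$.

Edges retain their names, so loops and parallel edges are allowed. The vertices, edges and unit squares are first-order definable sets of tagged tuples. Call $o$ and the vertices on the paths of constants *pinned*.

**The specification.** The sentence $\Sigma_\varphi$ says that the input is ordered and that the output consists of:

- a map from $X$ to the vertices, all of whose fibres have three elements;
- for each edge, a bijection from the fibre at its source to the fibre at its target, such that every unit square commutes;
- a numbering by $1,2,3$ of each pinned fibre, such that on the path of a constant the first edge acts as that constant and all other edges act as the identity.

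Numbering the remaining fibres turns an output into a labelling $\ell$ of the edges by $S_3$. We multiply labels in the order in which edges are traversed. Two labellings describe isomorphic outputs exactly when

$$\ell'(v\to w)=g(v)^{-1}\,\ell(v\to w)\,g(w)$$

for some function $g$ from vertices to $S_3$ that is trivial on pinned vertices.

**Outputs are determined by the paths.** A *block* of $K$ is a maximal set of elements at finite distance from one another. A finite $K$ is a single block. If $K$ is infinite, each block contains at most one endpoint.

Each grid is a disjoint union of connected pieces $B\times B'$, where $B,B'$ are blocks. Any two walks with the same ends in a piece differ by unit squares and backtracking. Since the unit squares commute, the labelling on a piece has a *potential*: a function $h$ to $S_3$ with $\ell(v\to w)=h(v)^{-1}h(w)$. Its value at one vertex can be chosen freely.

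Let $\partial$ be the part of the piece on the sides of its grid, before identifications. If $K$ is finite, $\partial$ is the boundary cycle. If $K$ is infinite, $\partial$ is empty, a line, or two rays meeting at a corner. In all cases it is empty or connected.

Suppose $\ell$ and $\ell'$ agree on all paths $K_a$. On each piece choose potentials $h,h'$ that agree at one vertex of $\partial$, if there is one. They then agree on all of $\partial$. The functions $g=h^{-1}h'$ are trivial on the paths, so they combine into an isomorphism. Hence **labellings that agree on the paths give isomorphic outputs**.

Conversely, a labelling of the paths, with the prescribed labels for constants, extends to an output whenever it has a potential on every $\partial$. Extend each potential arbitrarily to its piece, and use it to label the remaining edges.

**Finite inputs.** Define the value of a letter to be the product of the labels along its path. Since $o$ is pinned, values are invariant under isomorphism. Constants receive their own values, and the potential on a grid shows that its equation holds. So each output determines a solution.

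If two outputs determine the same solution, renumbering the interior fibres of the paths of unknowns makes their labellings agree on all paths. They are therefore isomorphic.

Given a solution, put each letter's value on the first edge of its path, and the identity on the other edges. The equation $ab=cd$ says precisely that the corresponding boundary cycle has a potential. So the solution comes from an output. Both translations take polynomial time, which proves (2).

**Infinite inputs.** Each block of the path of an unknown contains at most one pinned vertex. Transport a numbering through the block, starting from that vertex if there is one. All labels on these paths become the identity. Any two outputs now agree on the paths, so they are isomorphic.

This labelling of the paths also extends to an output, since every nonempty $\partial$ is a tree and so has a potential. This proves (1). ∎

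Over a finite input the graph is connected and has a pinned vertex. Isomorphisms between finite outputs are therefore unique. Gaifman's uniqueness hypothesis fails here only on infinite inputs.

### 5.3 Proof of Theorem 5.3

Well-foundedness of primitive recursive trees $T\subseteq\mathbb N^{<\mathbb N}$ is $\Pi^1_1$-complete [Rog67]. From $T$ we compute a specification that is categorical exactly when $T$ is well-founded.

We use the finitely axiomatized theory $\mathrm{PA}^-$ of nonnegative parts of discretely ordered rings. Its models consist of $\mathbb N$ followed by blocks of order type $\mathbb Z$. Every decidable relation on $\mathbb N$ is represented in it, by a formula computable from a decision procedure [Kay91].

**The specification.** The input consists of a model $A$ of $\mathrm{PA}^-$, a subset of $A$ whose elements we call *marks*, an abelian group $V$, and subgroups $V_a$ for $a\in A$. We require:

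- each mark codes a node of $T$;
- if $a<b$ are marks, then $2a<b$, and the node coded by $b$ properly extends the node coded by $a$;
- $V_{a+1}\subseteq V_a$, with equality unless $a$ is a mark.

Statements about nodes are expressed by the representing formulas.

The output partitions $X$ into nonempty sets $X_a$, for $a\in A$. Each $X_a$ carries a free transitive action of $V_a$. For each $a$ there is also a map $X_{a+1}\to X_a$ that commutes with the action of $V_{a+1}$. All of this is one first-order sentence.

The *standard output* has disjoint copies of the $V_a$ as the sets $X_a$, with the inclusions as maps. A *section* of an output is a choice of elements $x_a\in X_a$ such that $x_{a+1}$ maps to $x_a$ for every $a$. The standard output has the zero section. Conversely, a section gives an isomorphism $v\mapsto x_a+v$ from the standard output. So the specification is categorical exactly when every output has a section.

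**If $T$ is well-founded.** The standard block contains finitely many marks, since they code a chain in $T$. Every other block contains at most one mark, because of the condition $2a<b$.

In each block, choose $a$ above all its marks, and choose any $x_a\in X_a$. Above $a$ the groups in the block are equal, so the maps are bijections. Pull $x_a$ up through these bijections and push it down through the remaining maps. Doing this in every block gives a section.

**If $T$ has an infinite branch.** Take $A=\mathbb N$. Choose marks $a_0<a_1<\cdots$ coding longer and longer initial segments of the branch, with $2a_k<a_{k+1}$. Let $V$ be the vector space over $\mathbb F_2$ with basis $e_0,e_1,\dots$, and let $V_a$ be spanned by the $e_k$ with $a_k\ge a$.

Use disjoint copies of the cosets

$$X_a=V_a+\sum_{a_k<a}e_k,$$

with the inclusions as maps. A section would be a vector lying in all these cosets. Every coordinate of that vector would be 1, which is impossible in $V$. So this output has no section, and the specification is not categorical. ∎

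## 6 Discussion and future work

For specifications that determine their whole output, a definable isomorphism is exactly what synthesis of a definably isomorphic interpretation requires. With coherence, the result extends to specifications with auxiliary data. Uniqueness up to an arbitrary isomorphism admits no complete effective proof system, and it guarantees no polynomial-time evaluation unless $\mathrm P=\mathrm{UP}$.

Our extraction is elementary for each fixed rank, but it is not polynomial. It does not replace the polynomial-time procedure of [BPW24] for normalized proofs about nested relations. It also does not address the problem of finding proofs.

Two questions remain. First, does $\mathrm P=\mathrm{UP}$ imply that every categorical specification can be evaluated in polynomial time? Second, which explicit language corresponds to definable bijections in the presence of auxiliary data? This is the natural setting for bags, and Example 4.9 shows that such a language must be able to subtract multiplicities.
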